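\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zv}{\mathbb{Z}[v,v^{-1}]}
\newcommand{\A}{\mathbf{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\bF}{\overline{\mathbf{F}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tE}[1]{{}^\theta\mathbf{E}_{#1}}
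\newcommand{\tG}[1]{{}^\theta\mathbf{G}_{#1}}
\newcommand{\tP}{{}^\theta\!\mathscr{P}}
\newcommand{\tQ}{{}^\theta\!\mathscr{Q}}
\newcommand{\tK}{{}^\theta\!K}
\newcommand{\Fl}{\mathcal{F}}
\newcommand{\tFl}{\widetilde{\mathcal{F}}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Ft}{\widetilde{F}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\vo}{out}
\DeclareMathOperator{\vi}{in}

\title{A short proof of the quiver construction of symmetric crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enomoto proved that the simple perverse sheaves attached to a quiver with an involution form the lower global basis of the Enomoto--Kashiwara module $V_\theta(0)$, for every symmetric Kac--Moody algebra. We give a shorter proof. It keeps the orientation fixed, and it needs neither Fourier transforms nor estimates of supports and coefficients. One elementary induction, applied to the Ext pairing, shows that the flag complexes generate the Grothendieck group and produces the crystal and the global basis at the same time.
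\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\g$ be a symmetric Kac--Moody algebra. Lusztig \cite{L1} realized $U_v^-(\g)$ as the Grothendieck group of a category of semisimple complexes on the representation spaces of a quiver. The category is generated by the direct summands of \emph{flag complexes}, the direct images of constant sheaves from varieties of stable flags. Its simple perverse sheaves form the canonical basis, which is Kashiwara's lower global basis \cite{K1,GL}.

A central step is to show that each simple summand is itself a linear combination of flag complexes. For this Lusztig makes a given vertex a sink by a Fourier transform and then studies supports.

\subsection{}
Let $\theta$ be an involution of the Dynkin diagram without fixed vertices. Motivated by the affine Hecke algebras of type $B$, Enomoto and Kashiwara \cite{EK1,EK2} defined an algebra $B_\theta(\g)$ and modules $V_\theta(\lambda)$. They conjectured that these modules have crystal bases and global bases. Enomoto \cite{E} settled the case $\lambda=0$. From the skew-symmetric representations of a quiver with a $\theta$-orientation $\Omega$, he built a Grothendieck group $\tK_\Omega$ with induction and restriction operators $F_i$ and $E_i$, and he proved the following.

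\begin{thm}[Enomoto; Theorem \ref{main} below]\label{intro}
The space $\tK_\Omega\otimes_{\Zv}\Q(v)$ is a $B_\theta(\g)$-module isomorphic to $V_\theta(0)$, and Verdier duality corresponds to the bar involution. The module $V_\theta(0)$ has a crystal basis, and the simple perverse sheaves form its lower global basis.
\end{thm}

The proof in \cite{E} shows that $E_i$ and $F_i$ commute with Fourier transforms. It then estimates, at a sink, the coefficients of $E_i$ and $F_i$ on every simple object, and applies a criterion for crystals from \cite{EK2}. Varagnolo and Vasserot \cite{VV} extended the theorem to all $\lambda$. The sheaf-theoretic part of their proof follows the same steps.

\subsection{}
We prove Theorem \ref{intro} without any of these three steps. The only complexes on which we compute are the flag complexes. We find their inductions and restrictions, and we check that $E_i$ and $F_i$ are adjoint on their span $K'$ for the Ext pairing.

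The rest is linear algebra. The simple objects are orthonormal modulo $v$, so an integral vector of norm $1$ modulo $v$ is congruent to a simple object up to sign. Combined with bar-invariance, this shows that $\sum_{n\ge1}F_i^{(n)}K'$ is spanned by simple objects. Every simple object of non-zero weight occurs in an element of one of these submodules, and hence belongs to it. The same induction gives the crystal.

The deep input is the decomposition theorem together with the relative hard Lefschetz theorem; the latter is not used in \cite{E}. From \cite{EK2} we take only the existence of $V_\theta(0)$ and of its bilinear form. No result of \cite{E} or \cite{VV} is used.

Section 2 recalls symmetric crystals and proves the algebraic criterion. Section 3 computes with flag complexes. Section 4 introduces the pairing and deduces the theorem.

\begin{rem}
We indicate what comes from earlier work.
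\begin{enumerate}[(i)]
\item The varieties and functors are Enomoto's. Proposition \ref{flags} and Lemma \ref{relation} reprove, in a different normalization, his computations in \cite[\S4.3, \S5.2]{E}, which are modelled on Lusztig's.
\item The geometric pairing and its almost orthonormality go back to Grojnowski and Lusztig \cite{GL}, \cite[Chapter 12]{L2}. Recognizing basis vectors by their norm, and comparing them with the $i$-string decomposition, are techniques of Kashiwara \cite{K1,K2} and Lusztig \cite[\S14.2, \S16.2]{L2}. There the basis is already known to lie in the module. Our contribution is to run this argument \emph{before} that is known, and to obtain it as a consequence.
\item Khovanov and Lauda \cite{KL} proved a generation theorem without Fourier transforms, through the representation theory of KLR algebras. Applying that method to sheaves requires a presentation of the Ext algebra, as in \cite{VV}. Prze\'zdziecki \cite{P} simplified the combinatorial construction of \cite{EK2} by using Lyndon words. We use neither approach.
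\end{enumerate}
\end{rem}

\section{Preliminaries}

\subsection{Symmetric crystals}\label{sec:sym}
Let $\{\alpha_i\}_{i\in I}$ be the simple roots of $\g$, with $(\alpha_i,\alpha_i)=2$ and $(\alpha_i,\alpha_j)=(\alpha_j,\alpha_i)\in\Z_{\le0}$ for $i\ne j$. Let $\theta$ be an involution of $I$ that has no fixed point and preserves this form. Put
\[
\beta_i=\alpha_i+\alpha_{\theta(i)},\qquad [n]=\frac{v^n-v^{-n}}{v-v^{-1}},\qquad \A=\Q[v,v^{-1}].
\]
Let $\A_0$ and $\A_\infty$ be the local rings of $\Q(v)$ at $0$ and $\infty$. A map is \emph{antilinear} if it is semilinear for $v\mapsto v^{-1}$.

The $\Q(v)$-algebra $B_\theta(\g)$ has generators $E_i$, $F_i$ and commuting invertible generators $T_i=T_{\theta(i)}$. The relations are the $v$-Serre relations among the $E_i$ and among the $F_i$, the relations $T_iE_jT_i^{-1}=v^{(\beta_i,\alpha_j)}E_j$ and $T_iF_jT_i^{-1}=v^{-(\beta_i,\alpha_j)}F_j$, and
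\begin{equation}\label{rel}
E_iF_j=v^{-(\alpha_i,\alpha_j)}F_jE_i+\delta_{ij}+\delta_{\theta(i),j}T_i .
\end{equation}

\begin{prop}[{\cite[Proposition 2.11]{EK2}}]\label{Vtheta}
Up to isomorphism there is a unique $B_\theta(\g)$-module $V_\theta(0)$ generated by a vector $\phi\ne0$ with $T_i\phi=\phi$ for all $i$ and $\bigcap_i\ker E_i=\Q(v)\phi$. It has a non-degenerate symmetric bilinear form with $(\phi,\phi)=1$ and $(E_iu,u')=(u,F_iu')$.
\end{prop}

Write $F_i^{(n)}=F_i^n/[n]!$. The \emph{monomials} $F_{i_1}^{(n_1)}\cdots F_{i_m}^{(n_m)}\phi$, with $m\ge0$ and $n_k\ge1$, span $V_\theta(0)$. Let $V_\theta(0)_\A$ be their $\A$-span. The bar involution is the antilinear map that fixes them.

By \eqref{rel} we have $E_iF_i=v^{-2}F_iE_i+1$. Hence $E_iF_i^{(n)}u=v^{1-n}F_i^{(n-1)}u$ if $E_iu=0$. For such $u$ and any $u'$, it follows that
\begin{equation}\label{string}
(F_i^{(n)}u,F_i^{n+1}u')=0,\qquad (F_i^{(n)}u,F_i^{(n)}u')=\gamma_n\,(u,u'),
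\end{equation}
where $\gamma_n=v^{-n(n-1)/2}/[n]!\in1+v\A_0$. It also follows that every vector is uniquely a finite sum $u=\sum_nF_i^{(n)}u_n$ with $E_iu_n=0$, and that
\begin{equation}\label{top}
u_n=v^{n(n-1)/2}E_i^nu\qquad\text{if }E_i^{n+1}u=0.
\end{equation}
The modified root operators are $\Et_iu=\sum_{n\ge1}F_i^{(n-1)}u_n$ and $\Ft_iu=\sum_{n\ge0}F_i^{(n+1)}u_n$. Let $L_\theta(0)$ be the $\A_0$-span of the vectors $\Ft_{i_1}\cdots\Ft_{i_m}\phi$, and let $B_\theta(0)$ be the set of their classes modulo $vL_\theta(0)$. The conjectures of \cite{EK2} for $\lambda=0$ are the following statements.
\begin{enumerate}[(C1)]
\item $L_\theta(0)$ is stable under all $\Et_i$ and $\Ft_i$, and $B_\theta(0)$ is a basis of $L_\theta(0)/vL_\theta(0)$.
\item For $b\in B_\theta(0)$ we have $\Ft_ib\in B_\theta(0)$ and $\Et_i\Ft_ib=b$. If $\Et_ib\ne0$, then $\Et_ib\in B_\theta(0)$ and $\Ft_i\Et_ib=b$.
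\item The map $L_\theta(0)\cap\overline{L_\theta(0)}\cap V_\theta(0)_\A\to L_\theta(0)/vL_\theta(0)$ is bijective.
\end{enumerate}
The preimage of $B_\theta(0)$ under the map in (C3) is the \emph{lower global basis}.

\subsection{A criterion for global bases}\label{sec:crit}
Let $K=\bigoplus_\nu K_\nu$ be a free $\Zv$-module graded by $\sum_i\Z_{\ge0}\beta_i$. Suppose that each $K_\nu$ has a given finite basis $\sP_\nu$, with $\sP_0=\{\one\}$, and put $\sP=\bigsqcup_\nu\sP_\nu$. Suppose that we are given $\Zv$-linear operators $E_i$ and $F_i$ on $K$, of degrees $-\beta_i$ and $\beta_i$. Let $T_i$ act on $K_\nu$ by $v^{-(\alpha_i,\nu)}$.

Put $M=K\otimes\Q(v)$ and $\cL=\bigoplus_{b\in\sP}\A_0b$. The sign $\equiv$ denotes congruence modulo $v\cL$. Let $\psi$ be the antilinear involution of $M$ that fixes every $b\in\sP$. Let $K'$ and $M'$ be the spans over $\Zv$ and $\Q(v)$ of the monomials $F_{i_1}^{(n_1)}\cdots F_{i_m}^{(n_m)}\one$.

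\begin{thm}\label{crit}
Assume the following conditions.
\begin{enumerate}[\rm(a)]
\item The monomials lie in $K$ and are fixed by $\psi$. Every $b\in\sP$ has a non-zero coefficient in some monomial.
\item The matrix of each $F_i$ in the basis $\sP$ has entries in $\Z_{\ge0}[v,v^{-1}]$.
\item The relation \eqref{rel} holds on $M'$.
\item There is a bilinear form on $M$, not assumed symmetric, for which distinct weights are orthogonal, $(\one,\one)=1$, and
\[
(b,b')\in\delta_{b,b'}+v\A_0\quad(b,b'\in\sP),\qquad (E_iu,u')=(u,F_iu')\quad(u,u'\in M').
\]
\end{enumerate}
Then $K=K'$, and there is an isomorphism $V_\theta(0)\cong M$ that sends $\phi$ to $\one$, commutes with $E_i,F_i,T_i$, and carries the bar involution to $\psi$. Moreover {\rm(C1)--(C3)} hold, and $\sP$ is the lower global basis.
\end{thm}

We assume (a)--(d) for the rest of this subsection.

\begin{lem}\label{norm}
\begin{enumerate}[\rm(1)]
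\item If $u\in K$ and $(u,u)\in1+v\A_0$, then $u\equiv\pm b$ for some $b\in\sP$.
\item There is an isometric isomorphism $V_\theta(0)\cong M'$ that sends $\phi$ to $\one$, commutes with $E_i,F_i,T_i$, and carries the bar involution to $\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\ne u\in M$, choose $r$ such that $v^{-r}u\equiv\sum c_bb$ with rational numbers $c_b$ not all zero. Then $(u,u)\in v^{2r}(\sum c_b^2+v\A_0)$. If $u\in K$, the $c_b$ are integers, and (1) follows.

The same formula shows that $(u,u)\ne0$, so the form is non-degenerate on $M'$. The families $F_{i_1}\cdots F_{i_m}\phi$ and $F_{i_1}\cdots F_{i_m}\one$ have the same Gram matrix, since both matrices are computed by adjunction and \eqref{rel}. Both forms are non-degenerate, so the two families satisfy the same linear relations. The resulting isomorphism commutes with $F_i$ and $T_i$, and hence with $E_i$ by \eqref{rel}. The last assertion follows from (a).
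\end{proof}

Thus \S\ref{sec:sym} applies to $M'$, and $\psi$ commutes with $F_i^{(n)}$ on $M'$. For $i\in I$ and $n\ge1$, put
\[
K^{i,n}=\sum_{m\ge n}F_i^{(m)}K'\subset K',\qquad \sP^{i,n}=\sP\cap K^{i,n}.
\]
Note that $F_i^{(n)}K^{i,1}\subset K^{i,n+1}$. When $i$ is fixed and $u\in M'$, we write $u^\circ$ for the term $u_0$ of the decomposition $u=\sum F_i^{(n)}u_n$. The next lemma is the main step of the paper.

\begin{lem}\label{key}
\begin{enumerate}[\rm(1)]
\item Each $K^{i,n}$ is spanned by $\sP^{i,n}$.
\item Each $b\in\sP\setminus\{\one\}$ lies in $\sP^{i,1}$ for some $i$. In particular $K=K'$.
\item Fix $i$. Then $a^\circ\equiv a$ for $a\in\sP\setminus\sP^{i,1}$. For each $n\ge1$ there is a bijection
\[
\sigma_n\colon\sP\setminus\sP^{i,1}\to\sP^{i,n}\setminus\sP^{i,n+1}\qquad\text{with}\quad F_i^{(n)}a^\circ\equiv\sigma_n(a).
\]
\end{enumerate}
\end{lem}

\begin{proof}
We prove (1) and (2) in weight $\nu$ by induction on the height of $\nu$, and obtain (3) along the way. The case $\nu=0$ is clear. Let $\nu\neq0$, fix $i$, and omit $i$ from the notation.

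We prove (1) by descending induction on $n$, starting from $K^n_\nu=0$ for $n\gg0$. So let $n\ge1$ and assume that $K^{n+1}_\nu$ is spanned by $\sP^{n+1}_\nu$. Put $\mu=\nu-n\beta_i$ and take $a\in\sP_\mu\setminus\sP^1$. By induction $a\in K'$.

\smallskip
\emph{Step 1: $a-a^\circ\in K^1$ and $a^\circ\equiv a$.}
The operator $E$ preserves $K$, and $K=K'$ in heights smaller than that of $\nu$. Removing the terms of $a=\sum F^{(m)}a_m$ one at a time from the top, we see from \eqref{top} that every $a_m$ lies in $K'$. Hence $z=a-a^\circ$ lies in $K^1_\mu$, which is spanned by $\sP^1_\mu$.

For $c\in\sP^1_\mu$ we have $(a^\circ,c)=0$ by \eqref{string}, so $(z,c)=(a,c)\in v\A_0$. The Gram matrix of $\sP^1_\mu$ is the identity modulo $v$. Therefore $z\in v\cL$.

\smallskip
\emph{Step 2: $F^{(n)}a^\circ\equiv\pm b$ for some $b\in\sP_\nu\setminus\sP^{n+1}$.}
The vector $y=F^{(n)}a^\circ$ lies in $K'$. By \eqref{string} and Step 1, $(y,y)=\gamma_n(a^\circ,a^\circ)\in1+v\A_0$. So $y\equiv\pm b$ by Lemma \ref{norm}(1). Since $(y,b)\ne0$, while $(y,K^{n+1})=0$ by \eqref{string}, we have $b\notin\sP^{n+1}$.

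\smallskip
\emph{Step 3: the sign is $+$, and $F^{(n)}a\in b+K^{n+1}$.}
The difference $F^{(n)}a-y=F^{(n)}z$ lies in $K^{n+1}_\nu$, which is spanned by $\sP^{n+1}_\nu$. Thus for $c\in\sP\setminus\sP^{n+1}$, the coefficient of $c$ in $F^{(n)}a$ lies in $\pm\delta_{b,c}+v\Z[v]$. But $F^{(n)}a$ is fixed by $\psi$, so this coefficient equals $\pm\delta_{b,c}$. The coefficient of $b$ in $F^na$ is then $\pm[n]!$, and (b) forces the sign $+$.

\smallskip
Put $\sigma_n(a)=b$. This map is injective, because $(F^{(n)}a^\circ,F^{(n)}a'^\circ)\in v\A_0$ for $a\ne a'$. We have
\[
K^n_\nu=F^{(n)}K_\mu+K^{n+1}_\nu,\qquad F^{(n)}K^1_\mu\subset K^{n+1}_\nu .
\]
So by Step 3, $K^n_\nu$ is spanned by $\sP^{n+1}_\nu$ and the elements $\sigma_n(a)$. This proves (1) in weight $\nu$, and shows that $\sigma_n$ maps $\sP_\mu\setminus\sP^1$ onto $\sP^n_\nu\setminus\sP^{n+1}$.

Finally, let $b\in\sP_\nu$. By (a) it occurs in a monomial, and this monomial lies in $K^{i,1}_\nu$ for some $i$. As $K^{i,1}_\nu$ is spanned by a subset of $\sP$, that subset contains $b$. This proves (2) in weight $\nu$.
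\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
The first assertions follow from Lemmas \ref{norm}(2) and \ref{key}(2).

Fix $i$ and put $\sigma_0(a)=a$. By Lemma \ref{key}(3), the map $(a,n)\mapsto\sigma_n(a)$ is a bijection from $(\sP\setminus\sP^{i,1})\times\Z_{\ge0}$ onto $\sP$, and $F_i^{(n)}a^\circ\equiv\sigma_n(a)$. By Nakayama's lemma in each weight, the vectors $F_i^{(n)}a^\circ$ form an $\A_0$-basis of $\cL$. On this basis $\Ft_i$ raises $n$ by one, and $\Et_i$ lowers $n$ by one, giving zero if $n=0$. Hence (C1) and (C2) hold with $(\cL,\sP\bmod v\cL)$ in place of $(L_\theta(0),B_\theta(0))$.

By Lemma \ref{key}(2), every $b\neq\one$ is congruent to $\Ft_ib'$ for some $i$ and some $b'\in\sP$. So the vectors $\Ft_{i_1}\cdots\Ft_{i_m}\one$ lie in $\cL$, and their classes are exactly those of $\sP$. Nakayama's lemma gives $L_\theta(0)=\cL$, and then $B_\theta(0)=\sP\bmod v\cL$.

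Finally, $\sP$ is a basis of $\cL$ over $\A_0$, of $\psi(\cL)$ over $\A_\infty$, and of $V_\theta(0)_\A=\A K'$ over $\A$. The intersection of these three modules is $\bigoplus_b\Q b$. This gives (C3) and identifies the lower global basis with $\sP$.
\end{proof}

\subsection{Perverse sheaves}
Varieties and sheaves are taken over $\C$, and $D$ denotes Verdier duality. A complex is \emph{semisimple} if it is a finite direct sum of shifts of simple perverse sheaves. Besides base change and the projection formula, we use the following facts from \cite{BBD}.
\begin{enumerate}[(P1)]
\item For simple perverse sheaves $b$ and $b'$, the space $\Hom(b,b'[k])$ is zero for $k<0$ and has dimension $\delta_{b,b'}$ for $k=0$.
\item For bounded constructible complexes $A$ and $B$ on $X$, we have $\Hom(A,(DB)[k])\cong H_c^{-k}(X,A\otimes B)^*$.
\item Let $\pi\colon Y\to X$ be projective, with $Y$ smooth of pure dimension $d$. Then $L=\pi_!\C_Y[d]$ is semisimple, $DL\cong L$, and ${}^p\!H^{-k}(L)\cong{}^p\!H^{k}(L)$ for all $k$ (the decomposition and relative hard Lefschetz theorems, \cite[6.2.5, 6.2.10]{BBD}).
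\end{enumerate}

\section{Quivers with an Involution $\theta$}

\subsection{Representations and flags}
The definitions in this section are those of \cite[\S4]{E}. Let $\Omega$ be a set of arrows on $I$ without loops, and let $\omega_{ij}$ be the number of arrows from $i$ to $j$. We require
\[
(\alpha_i,\alpha_j)=2\delta_{ij}-\omega_{ij}-\omega_{ji}.
\]

\begin{dfn}
We call $\Omega$ a \emph{$\theta$-orientation} if it is equipped with an involution $\theta$ such that $\vo(\theta h)=\theta(\vi(h))$ for all $h$, and $\theta h=h$ whenever $\vi(h)=\theta(\vo(h))$.
\end{dfn}

In particular $\omega_{ij}=\omega_{\theta(j)\theta(i)}$. A $\theta$-orientation always exists. Indeed, choose one pair $\{i,j\}$ in each $\theta$-orbit of pairs, direct its edges from $i$ to $j$, and direct those of $\{\theta(i),\theta(j)\}$ from $\theta(j)$ to $\theta(i)$. If the two pairs coincide, then $j=\theta(i)$ and the two rules agree. We fix one $\theta$-orientation $\Omega$ from now on.

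Let $\V$ be a finite-dimensional $I$-graded space with a non-degenerate symmetric form that pairs $\V_i$ with $\V_{\theta(i)}$. It is determined up to isomorphism by its weight $\wt\V=\sum(\dim\V_i)\alpha_i$. Its group $\tG\V$ of graded isometries is $\prod_{j\in I/\theta}GL(\V_j)$, and it acts on
\[
\tE\V=\Bigl\{x\in\bigoplus_{h\in\Omega}\Hom(\V_{\vo(h)},\V_{\vi(h)})\Bigm| (x_hu,u')=-(u,x_{\theta h}u')\Bigr\}.
\]
Here each $x_h$ is extended by zero to an endomorphism of $\V$. If $u$ is homogeneous, then $(x_hu,u)=0$: this number vanishes for degree reasons unless $\theta h=h$, and in that case $x_h$ is skew.

Let $\bi=(i_1,\dots,i_m)\in I^m$ and $\bn=(n_1,\dots,n_m)\in\Z_{>0}^m$ satisfy $\sum n_k\beta_{i_k}=\wt\V$. Put $k'=2m+1-k$, and extend both sequences to length $2m$ by $i_{k'}=\theta(i_k)$ and $n_{k'}=n_k$. Let $\Fl_{\bi,\bn}$ be the variety of graded flags
\[
\V=\F^0\supset\F^1\supset\dots\supset\F^{2m}=0,\qquad \F^{2m-l}=(\F^l)^\perp,
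\]
such that $\F^{l-1}/\F^l$ has weight $n_l\alpha_{i_l}$. Such a flag amounts to a flag in $\V_j$ for one vertex $j$ of each $\theta$-orbit. So $\Fl_{\bi,\bn}$ is a partial flag variety of $\tG\V$.

The pairs $(x,\F)$ with $x\in\tE\V$ and $\F$ stable under $x$ form a vector bundle $\tFl_{\bi,\bn}$ over $\Fl_{\bi,\bn}$. The projection $\pi_{\bi,\bn}\colon\tFl_{\bi,\bn}\to\tE\V$ is projective and equivariant. When all $n_k=1$ we omit $\bn$, and we put $d_\bi=\dim\tFl_\bi$. Then
\begin{equation}\label{dim}
d_\bi=\frac12\sum_{\substack{1\le k<l\le2m\\ l\ne k'}}\bigl(\delta_{i_k,i_l}+\omega_{i_ki_l}\bigr).
\end{equation}
The terms $\delta$ give $\dim\Fl_\bi$. For the fibre over $\F$, choose a homogeneous basis with $e_k\in\F^{k-1}\setminus\F^k$ and $(e_k,e_l)=\delta_{k',l}$. An element $x$ that stabilizes $\F$ has entries $(x_he_k,e_{l'})$, for $k<l$ and $h\colon i_k\to i_l$. Skew-symmetry makes the entries $(h,k,l)$ and $(\theta h,l',k')$ opposite, and it kills those with $l=k'$.

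\subsection{Perverse sheaves on $\tE\V$}
The \emph{flag complexes} are
\[
L_{\bi,\bn}=(\pi_{\bi,\bn})_!\C\,[\dim\tFl_{\bi,\bn}].
\]
By (P3) they are semisimple and self-dual. We also write $C_\bi=(\pi_\bi)_!\C=L_\bi[-d_\bi]$.

\begin{dfn}
Let $\tP_\V$ be the finite set of classes of simple perverse sheaves that occur, up to shift, as summands of flag complexes on $\tE\V$. Let $\tQ_\V$ be the category of finite direct sums of their shifts.
\end{dfn}

\begin{lem}\label{parity}
The variety $Z_{\bi,\bj}=\tFl_\bi\times_{\tE\V}\tFl_\bj$ has no compactly supported cohomology in odd degrees. Consequently $H^k_c(\tE\V,C_\bi\otimes C_\bj)$ and $\Hom(C_\bi,C_\bj[k])$ vanish for odd $k$.
\end{lem}

\begin{proof}
By the Bruhat decomposition, $\tG\V$ has finitely many orbits on $\Fl_\bi\times\Fl_\bj$, and each is a bundle of affine spaces over the flag variety $\Fl_\bi$. Over each orbit, $Z_{\bi,\bj}$ is a vector bundle. So $Z_{\bi,\bj}$ is stratified by pieces whose compactly supported cohomology is even, which gives the first claim. For the second, use $H^*_c(\tE\V,C_\bi\otimes C_\bj)=H^*_c(Z_{\bi,\bj})$, the isomorphism $DC_\bj\cong C_\bj[2d_\bj]$, and (P2).
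\end{proof}

\subsection{Induction and restriction}\label{sec:ind}
Fix $i\in I$ and suppose that $\wt\V=\wt\W+\beta_i$. Write $\V=\C e\oplus\W\oplus\C e^*$, where $e\in\V_i$ and $e^*\in\V_{\theta(i)}$ are orthogonal to $\W$ and $(e,e^*)=1$. Put
\[
U=\W\oplus\C e^*,\qquad w=\dim\W_i,\qquad r=\sum_j\omega_{ij}\dim\W_j .
\]
Then $U^\perp=\C e^*$ and $U/U^\perp=\W$.

Let $\tE{U}\subset\tE\V$ consist of the $x$ that stabilize $U$. Equivalently, $x_he^*=0$ for all $h$. Let $\iota\colon\tE U\to\tE\V$ be the inclusion, and let $p\colon\tE U\to\tE\W$ give the induced action on $U/U^\perp$. By skew-symmetry, a point $x\in\tE U$ is freely determined by
\begin{equation}\label{coords}
y=p(x)\qquad\text{and}\qquad \xi_h=x_he\in\W_{\vi(h)}\quad(\vo(h)=i).
\end{equation}
The \emph{restriction} of $A\in\tQ_\V$ is
\[
E_iA=p_!\iota^*A\,[r-w].
\]
If $\V_i=0$ we put $E_iA=0$.

Let $\mathbf E''$ be the variety of pairs $(x,U')$, where $x\in\tE\V$ and $U'$ is an $x$-stable graded hyperplane with $\V/U'$ in degree $i$. Let $\mathbf E'$ parametrize such pairs together with a basis of $\V/U'$ and a graded isometry $U'/U'^\perp\cong\W$. There are natural maps
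\[
\tE\W\xleftarrow{\ p_1\ }\mathbf E'\xrightarrow{\ p_2\ }\mathbf E''\xrightarrow{\ p_3\ }\tE\V .
\]
The map $p_1$ is smooth with connected fibres, and $p_2$ is a principal bundle for $\C^\times\times\tG\W$. An object $A\in\tQ_\W$ is equivariant, so $p_1^*A\cong p_2^*A''$ for a unique semisimple complex $A''$. The \emph{induction} of $A$ is
\[
F_iA=(p_3)_!A''\,[r+w].
\]

We write $i\bj$ for the sequence $\bj$ with $i$ placed in front. For $1\le k\le 2m$, we write $\bi\setminus k$ for the sequence of length $m-1$ whose extension arises from that of $\bi$ by deleting the positions $k$ and $k'$.

\begin{prop}\label{flags}
\begin{enumerate}[\rm(1)]
\item We have $F_iL_\bj\cong L_{i\bj}$.
\item We have
\[
E_iL_\bi\cong\bigoplus_{1\le k\le2m,\ i_k=i}L_{\bi\setminus k}[s_k],\qquad s_k=-\sum_{l<k,\ l\ne k'}(\alpha_i,\alpha_{i_l}).
\]
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $\rho\colon\tFl_{i\bj}\to\mathbf E''$ be the projective map $(x,\F)\mapsto(x,\F^1)$. Its pull-back along $p_2$ is the pull-back of $\pi_\bj$ along $p_1$. Hence $C_\bj''=\rho_!\C$ and $(p_3)_!C_\bj''=C_{i\bj}$. By \eqref{dim}, $d_{i\bj}-d_\bj=r+w$.

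(2) Put $X=\pi_\bi^{-1}(\tE U)$ and $q=p\circ\pi_\bi\colon X\to\tE\W$, so that $p_!\iota^*C_\bi=q_!\C$. Let $X_k\subset X$ be defined by $\F^k\subset U$ and $\F^{k-1}\not\subset U$. It is empty unless $i_k=i$, and $X_{\le k}=X_1\cup\dots\cup X_k$ is closed. In the rest of the proof, sums over $l$ omit $k$ and $k'$.

For $(x,\F)\in X_k$, let $\bF^l$ be the image of $\F^l\cap U$ in $\W$. This flag repeats at the steps $k$ and $k'$, and after deleting these it has type $\bi\setminus k$. We claim that the map
\[
X_k\to\tFl_{\bi\setminus k},\qquad(x,\F)\mapsto(p(x),\bF),
\]
is a vector bundle of rank
\[
m_k=\sum_{l<k}\delta_{i,i_l}+\sum_{l>k}\omega_{ii_l}.
\]

Fix $(y,\bF)$ in the target. A flag $\F$ over $\bF$ is determined by its part in degree $i$. This part is $\bF^l_i$ for $l\ge k$ and $\bF^l_i\oplus\C(e+u)$ for $l<k$, where $u\in\W_i/\bF^k_i$ is arbitrary. In the coordinates \eqref{coords}, we show that $\F$ is $x$-stable if and only if
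\begin{equation}\label{stable}
\xi_h+y_hu\in\bF^k\qquad\text{whenever }\vo(h)=i.
\end{equation}

There is an element of $\tG\V$ that preserves $U$, acts trivially on $U/U^\perp$, and sends $e$ to $e+u$. Conjugating by it, we may assume $u=0$. Then $\F^l$ is spanned by $\bF^l$, by $e$ if $l<k$, and by $e^*$ if $l<k'$. Stability means that $(x_h\F^l,\F^{2m-l})=0$ for all $h$ and $l$. The pairings that involve $e^*$ vanish, and so does $(x_he,e)$. Those inside $\W$ vanish because $\bF$ is $y$-stable. By skew-symmetry, the remaining conditions say that $(\xi_h,\bF^{2m-l})=0$ for $l<k$, that is, $\xi_h\in\bF^{k-1}=\bF^k$. This proves \eqref{stable}.

The solutions $(u,\xi)$ of \eqref{stable} form the kernel of a surjection of vector bundles over $\tFl_{\bi\setminus k}$. Its rank is $\dim(\W_i/\bF^k_i)+\sum_j\omega_{ij}\dim\bF^k_j=m_k$, as claimed.

It follows that $q_!\C_{X_k}\cong C_{\bi\setminus k}[-2m_k]$. Consider the triangles
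\[
q_!\C_{X_k}\to q_!\C_{X_{\le k}}\to q_!\C_{X_{\le k-1}}\to q_!\C_{X_k}[1].
\]
By induction on $k$ and Lemma \ref{parity}, the last arrow is zero. Therefore
\begin{equation}\label{res}
q_!\C\cong\bigoplus_{i_k=i}C_{\bi\setminus k}[-2m_k].
\end{equation}

It remains to compute the shift $(d_\bi-d_{\bi\setminus k})+(r-w)-2m_k$. In \eqref{dim}, the pairs containing $k'$ contribute as much as those containing $k$. Hence
\[
d_\bi-d_{\bi\setminus k}=\sum_{l<k}(\delta_{i,i_l}+\omega_{i_li})+\sum_{l>k}(\delta_{i,i_l}+\omega_{ii_l}),\qquad
r-w=\sum_l(\omega_{ii_l}-\delta_{i,i_l}).
\]
An index $l>k$ contributes $0$ to the shift. An index $l<k$ contributes $\omega_{i_li}+\omega_{ii_l}-2\delta_{i,i_l}=-(\alpha_i,\alpha_{i_l})$. So the shift is $s_k$.
\end{proof}

\section{A Geometric Construction of Symmetric Crystals}

\subsection{The Grothendieck group and the operators $E_i$, $F_i$}
Let $\tK_\V$ be the split Grothendieck group of $\tQ_\V$, with $v$ acting by the shift $[1]$. Put $\tK_\Omega=\bigoplus_\V\tK_\V$, with one $\V$ for each weight. This is a free $\Zv$-module with basis $\tP=\bigsqcup_\V\tP_\V$. Let $\one$ be the constant sheaf on the point $\tE0$, and let $T_i$ act on $\tK_\V$ by $v^{-(\alpha_i,\wt\V)}$. We use the notation of \S\ref{sec:crit} for $K=\tK_\Omega$ and $\sP=\tP$.

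\begin{lem}\label{monomial}
The operations $E_i$ and $F_i$ preserve the categories $\tQ$, and so they act on $\tK_\Omega$. We have
\[
L_{\bi,\bn}=F_{i_1}^{(n_1)}\cdots F_{i_m}^{(n_m)}\one,\qquad \psi(L_{\bi,\bn})=L_{\bi,\bn}.
\]
\end{lem}

\begin{proof}
Let $\bj$ arise from $\bi$ by repeating each $i_k$ exactly $n_k$ times. Since $\Omega$ has no loops, every refinement of an $x$-stable flag of type $(\bi,\bn)$ is $x$-stable. Thus $\tFl_\bj\to\tFl_{\bi,\bn}$ is the product of the complete flag bundles of $\F^{k-1}/\F^k$ for $1\le k\le m$. The projective bundle formula gives
\[
L_\bj=[n_1]!\cdots[n_m]!\,L_{\bi,\bn}\quad\text{in }\tK_\V .
\]
In particular every element of $\tP$ is a shifted summand of some $L_\bj$. Now $E_i$ and $F_i$ are additive and commute with shifts, so the first two assertions follow from Proposition \ref{flags}. The last one is the symmetry ${}^p\!H^{-k}\cong{}^p\!H^k$ of (P3).
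\end{proof}

\begin{lem}\label{relation}
The relation \eqref{rel} holds on the span of the flag complexes.
\end{lem}

\begin{proof}
Apply Proposition \ref{flags}(2) to $F_jL_\bj=L_{j\bj}$, where $j\bj$ has length $m$. The position $k=1$ contributes $\delta_{ij}L_\bj$. The position $k=2m$ contributes $\delta_{\theta(i),j}T_iL_\bj$. The other positions correspond to the terms of $E_iL_\bj$, with $j$ placed in front and with $-(\alpha_i,\alpha_j)$ added to the shift. Their sum is $v^{-(\alpha_i,\alpha_j)}F_jE_iL_\bj$.
\end{proof}

\subsection{The bilinear form}
For $b,b'\in\tP_\V$, put
\[
\langle b,b'\rangle=\sum_kv^k\dim\Hom(b,b'[k]),
\]
and extend this bilinearly to $\tK_\V$. By (P1), $\langle b,b'\rangle\in\delta_{b,b'}+v\Z[v]$.

For objects $A$ and $B$ of $\tQ_\V$, we have $\sum_kv^k\dim\Hom(A,B[k])=\langle A,\psi(B)\rangle$. The class of $L_\bj$ is fixed by both $\psi$ and $D$. So (P2) gives
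\begin{equation}\label{pair}
\langle A,L_\bj\rangle=\sum_kv^{-k}\dim H^k_c(\tE\V,A\otimes L_\bj).
\end{equation}

\begin{lem}\label{adj}
In the notation of \S\ref{sec:ind},
\[
\langle L_\bi,F_iL_\bj\rangle=(1+v^2+\dots+v^{2w})\,\langle E_iL_\bi,L_\bj\rangle .
\]
\end{lem}

\begin{proof}
For a variety $Y$, put $P(Y)=\sum_kv^{-k}\dim H_c^k(Y)$. Let $Z=Z_{\bi,i\bj}$. Taking the step $\F^1$ of the second flag defines an equivariant map from $Z$ to the space $\mathbb P^w$ of hyperplanes in $\V_i$. As $\mathbb P^w$ is homogeneous, this map is a locally trivial fibration. Its fibre over $U$ is $Z_U=X\times_{\tE\W}\tFl_\bj$, with $q\colon X\to\tE\W$ as in the proof of Proposition \ref{flags}. Thus
\[
H^*_c(Z_U)=H_c^*(\tE\W,q_!\C\otimes C_\bj).
\]
This is concentrated in even degrees, by \eqref{res} and Lemma \ref{parity}. The base $\mathbb P^w$ is simply connected and has even cohomology, so the Leray spectral sequence degenerates. We obtain $P(Z)=(1+v^{-2}+\dots+v^{-2w})P(Z_U)$. On the other hand, \eqref{pair} gives
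\[
\langle L_\bi,F_iL_\bj\rangle=v^{d_\bi+d_\bj+r+w}P(Z),\qquad
\langle E_iL_\bi,L_\bj\rangle=v^{d_\bi+d_\bj+r-w}P(Z_U).\qedhere
\]
\end{proof}

We now normalize the form. Declare distinct weights to be orthogonal, and on $\tK_\V$ put
\begin{equation}\label{form}
(u,u')=\frac{\langle u,u'\rangle}{N_\V},\qquad N_\V=\prod_{j\in I/\theta}\ \prod_{k=1}^{\dim\V_j}(1+v^2+\dots+v^{2k-2}).
\end{equation}
We have $N_\V\in1+v\Z[v]$ and $N_\V/N_\W=1+v^2+\dots+v^{2w}$. By Lemma \ref{adj}, this form satisfies condition (d) of Theorem \ref{crit}.

\subsection{Main Theorem}

\begin{thm}\label{main}
Let $\Omega$ be any $\theta$-orientation.
\begin{enumerate}[\rm(i)]
\item The flag complexes span $\tK_\Omega$ over $\Zv$.
\item The operators $E_i$, $F_i$, $T_i$ make $\tK_\Omega\otimes_{\Zv}\Q(v)$ a $B_\theta(\g)$-module, isomorphic to $V_\theta(0)$ by $\one\mapsto\phi$. Verdier duality corresponds to the bar involution, and every element of $\tP$ is self-dual.
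\item The statements {\rm(C1)--(C3)} hold, $L_\theta(0)=\bigoplus_{b\in\tP}\A_0b$, and $\tP$ is the lower global basis of $V_\theta(0)$.
\end{enumerate}
\end{thm}

\begin{proof}
We check the conditions of Theorem \ref{crit}. Condition (a) follows from Lemma \ref{monomial} and the definition of $\tP$. Condition (b) holds because $F_ib$ is the class of an object. Condition (c) is Lemma \ref{relation}, and (d) holds for the form \eqref{form}.

Theorem \ref{crit} now gives every assertion except those on Verdier duality. The functor $D$ fixes the flag complexes, so it preserves $\tQ_\V$ and induces an antilinear map of $\tK_\Omega$. This map agrees with $\psi$ on the flag complexes, and hence everywhere by (i).
\end{proof}

\begin{cor}
For every symmetric Kac--Moody algebra $\g$ and every diagram involution $\theta$ without fixed vertices, $V_\theta(0)$ has a crystal basis and a lower global basis. The module $\tK_\Omega$, with its basis $\tP$ and its operators, is independent of $\Omega$ up to a canonical isomorphism.
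\end{cor}

\begin{proof}
A $\theta$-orientation exists, and the lower global basis of $V_\theta(0)$ is defined without reference to one.
\end{proof}

\begin{exa}
Let $\g=\mathfrak{sl}_3$, $I=\{\pm1\}$ and $\theta(i)=-i$, with one arrow $-1\to1$. In weight $2\beta_1$, the space $\tE\V$ is the line of skew-symmetric $2\times2$ matrices. The two simple objects are $F_1^{(2)}\one=\C_{\{0\}}$ and $F_{-1}^{(2)}\one=\C_{\tE\V}[1]$. By \eqref{form}, their Gram matrix is
\[
\frac1{1+v^2}\begin{pmatrix}1&v\\v&1\end{pmatrix}.
\]
This agrees with the form on $V_\theta(0)$. There the diagonal entries are $\gamma_2=1/(1+v^2)$, and \eqref{rel} gives $E_1^2F_{-1}^2\phi=[2]\phi$, so the other entries are $1/[2]$.
\end{exa}

\end{document}
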